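\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Orthogonal bundles on abelian surfaces and O'Grady's $10$--dimensional example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Uhlenbeck spaces of orthogonal bundles of rank at least seven and positive charge on an abelian surface have a symplectic resolution. Up to an abelian factor the resolutions are of K3$^{[n]}$--type, except for one in rank eight, which is O'Grady's ten dimensional manifold.
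\end{abstract}

\maketitle

\section{Introduction}

In this paper we decide when a moduli space of orthogonal bundles on an abelian surface admits a symplectic resolution. The answer contains an infinite series of positive cases. One of them shows that O'Grady's ten dimensional manifold resolves the space of $O(8)$--instantons of charge one on a flat torus, taken modulo translations.

A compact K\"ahler manifold is called irreducible holomorphic symplectic (IHS) if it is simply connected and its holomorphic $2$--forms are the multiples of a symplectic one. The known deformation types are K3$^{[n]}$, the generalized Kummer varieties, and O'Grady's examples OG10 and OG6 \cite{OG1}, \cite{OG2}. All of them come from moduli spaces of sheaves on K3 or abelian surfaces. For these spaces, with a generic polarization, the existence of symplectic resolutions was settled by Lehn and Sorger \cite{LS} and by Kaledin, Lehn and Sorger \cite{KLS}.

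Much less is known for other structure groups. Bryan, Donagi and Leung \cite{BDL} asked which moduli spaces of flat $G$--bundles on an abelian surface have a symplectic resolution. For $G$ simple and simply connected they proved that this happens only for $SU(n)$ and $Sp(n)$, and that one obtains the two infinite series. The type OG6 arises from $SU(2)$--bundles of charge two \cite{OG2}, while OG10 does not appear in this list. We study the same question for orthogonal groups and positive charge. Compactifications by self--dual complexes have recently been considered in \cite{DL} and \cite{Bu}, but we know of no earlier result on their symplectic resolutions. The closest statements concern small rank, where orthogonal groups are isogenous to unitary ones. Braam, Maciocia and Todorov \cite{BMT} obtained K3 surfaces from twisted $SU(2)$--instantons on a torus. Floccari \cite{Fl} (see also \cite{FF}) showed that a generalized Kummer sixfold, which is attached to $SU(4)=Spin(6)$, has a finite quotient with a resolution of K3$^{[3]}$--type.

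To state the result we need some notation. Let $(A,H)$ be any polarized complex abelian surface. An \emph{orthogonal bundle} is a vector bundle $E$ with a nondegenerate symmetric form $E\otimes E\to\cO_A$. Its \emph{charge} $k$ is defined by $c_2(E)=2k$. We collect its first two Stiefel--Whitney classes in
\[
w(E)=1+w_1(E)+w_2(E)\in H^*(A,\F_2)/H^{\ge 3}(A,\F_2).
\]
Let $M^s(N,k,w)$ be the moduli space of orthogonal bundles of rank $N$, charge $k$ and class $w$ whose underlying vector bundle is slope stable. Let $M(N,k,w)$ be the normalization of its closure in the Uhlenbeck space (see Section \ref{sec:uhl}). We call the pair $(N,w)$ \emph{admissible} if
\[
N\ge 7,\qquad\text{or}\quad N=6\text{ and }w\neq1,\qquad\text{or}\quad N=5\text{ and }w_2\ne0 .
\]

The construction of the resolutions goes as follows. If $E$ has charge one, its Fourier--Mukai transform $F$ has rank two, whatever the rank of $E$. The self--duality of $E$ becomes an isomorphism $(-1)^*F\simeq F^\vee$. This is the holomorphic form of Hori's orthogonal and symplectic Nahm transform \cite{Ho}; for flat bundles a similar analysis is made in \cite{BDL}. After translating $E$, the bundle $F$ has trivial determinant, so $F^\vee\simeq F$ and $F$ is invariant under $-1$. Thus it descends to the Kummer K3 surface of the dual of $A$.

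Descent of invariant sheaves to the Kummer surface is the technique used by Rapagnetta \cite{Ra} and by Mongardi, Rapagnetta and Sacc\`a \cite[Lemma 5.2]{MRS} to cover OG6 by a manifold of K3$^{[3]}$--type. There, the two linearizations of a sheaf lie in the same moduli space, and the resulting map has degree two. In our case a linearization acts by a sign on the fiber of $F$ at each of the sixteen fixed points. These signs tell the two linearizations apart, so the map is birational. We show that they also compute $w(E)$, and that they decide whether the Mukai vector on the K3 surface is primitive. Together with a local computation in higher charge, this gives:

\begin{thm}\label{thm:main}
Let $(N,w)$ be admissible and let $k\ge1$. Then $M(N,k,w)$ is non--empty, of pure dimension $2k(N-2)$. In charge one, $M(N,1,w)\simeq A\times K(N,w)$ for an irreducible normal projective variety $K(N,w)$. Moreover:
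\begin{enumerate}
\item If $w\neq1$ or $4\nmid N$, then $K(N,w)$ is resolved by an IHS manifold of K3$^{[N-3]}$--type.
\item If $w=1$ and $N=8$, then $K(N,w)$ is resolved by an IHS manifold of type OG10.
\item In all the other cases, that is, if $k\geq2$, or if $k=1$, $w=1$ and $N=12,16,20,\dots$, the space $M(N,k,w)$ has no symplectic resolution.
\end{enumerate}
\end{thm}

In particular, each of the four known types is obtained from principal bundles on an abelian surface. For odd $N$ we have $O(N)=SO(N)\times\{\pm1\}$, so the theorem also covers the connected simple groups $SO(2r+1)$, $r\ge3$. No new deformation type appears. This agrees with the classification announced in \cite{EM}, which we do not use.

The theorem has two limitations. For the pairs with $N=5,6$ that are not admissible, we prove only that the space of charge one is empty. For $k\ge2$ we do not prove that $M(N,k,w)$ is irreducible: we exhibit one component that has no resolution.

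Section \ref{sec:uhl} recalls the Uhlenbeck space and its behavior under the Fourier--Mukai transform. Section \ref{sec:signs} introduces the sixteen signs. In Section \ref{sec:stable} we construct stable bundles with prescribed signs and compute the Stiefel--Whitney classes of their transforms. In Section \ref{sec:kummer} we compare $K(N,w)$ with a moduli space on the Kummer surface. Section \ref{sec:res} treats higher charge and concludes the proof.

\subsection*{Notations}
We write $B$ for the dual of $A$, $\widehat H$ for the dual polarization, and $\iota$ for the involution $-1$ of $B$. The normalized Poincar\'e bundle on $A\times B$ is $P$. A point $z\in B$ gives a line bundle $P_z$ on $A$, and a point $a\in A$ gives a line bundle $P^a$ on $B$. We identify $B[2]$ with $H^1(A,\F_2)$, so that the orthogonal line bundle $P_p$ has class $1+p$.

On $A$ and $B$, stability means slope stability with respect to $H$ and $\widehat H$. A superscript $+$ denotes the $\iota$--invariant part. A \emph{symplectic resolution} is a birational morphism from a projective manifold that carries a holomorphic symplectic form. If the target is normal, such a morphism is crepant.

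\section{The Uhlenbeck space}\label{sec:uhl}

Let $X$ be $A$ or $B$. Let $\cC_X\subset D^b(X)$ consist of the complexes with cohomology in degrees $0$ and $1$, such that $\mathcal H^0$ is zero or torsion free and semistable of degree zero, and $\mathcal H^1$ has finite length. Up to a shift, $\cC_X$ is the category of semistable objects of phase one for a Bridgeland stability condition. We use the following algebraic model of the Uhlenbeck space.

\begin{thm}[\cite{Taj}]\label{thm:taj}
The category $\cC_X$ is abelian, of finite length, and closed under extensions. Its simple objects are the stable vector bundles of degree zero and the complexes $\cO_x[-1]$. For $r>0$, the stack of objects of $\cC_X$ with Chern character $(r,0,-n)$ has a projective good moduli space $U_X(r,n)$, whose points are the isomorphism classes of semisimple objects.
\end{thm}

Consider the equivalence
\[
\Phi:D^b(B)\to D^b(A),\qquad \Phi(F)=R\pi_{A*}(P\otimes\pi_B^*F)[1].
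\]
By \cite{Mu1}, it takes the Chern character $(r,0,-n)$ to $(n,0,-r)$, and
\begin{equation}\label{eq:mukai}
\Phi(F\otimes P^a)\simeq t_a^*\Phi(F),\qquad \Phi(F)^\vee\simeq\Phi(\iota^*F^\vee).
\end{equation}

\begin{prop}\label{prop:fm}
The functor $\Phi$ restricts to an equivalence $\cC_B\to\cC_A$. For $r,n\ge2$, it matches the stable vector bundles with Chern characters $(r,0,-n)$ and $(n,0,-r)$.
\end{prop}

\begin{proof}
We have $\Phi(\cO_z[-1])=P_z$ and $\Phi(P^a)=\cO_{-a}[-1]$. Every other stable bundle of degree zero is sent to a stable bundle of degree zero, by the theory of the Nahm transform (\cite{BvB}, \cite[\S3.2]{DK}; see \cite{FL}, \cite{Ma} for algebraic treatments). The same holds for $\Phi^{-1}$. Hence $\Phi$ matches the simple objects, and these generate the two categories under extensions.
\end{proof}

\begin{rem}\label{rem:Ms}
The stable bundles form a smooth open subset of $U_A(N,2k)$ \cite{Mu2}. The map $E\mapsto E^\vee$ is an involution of this subset, so its fixed locus is smooth. A stable self--dual bundle has a unique nonzero bilinear form up to scalars, and this form is symmetric or skew. Locally on the fixed locus there is a universal bundle, and the forms can be chosen to vary holomorphically. Thus the sign of the form and the class $w$ are locally constant, and $M^s(N,k,w)$ is a union of connected components of the fixed locus.

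The tangent space to $M^s(N,k,w)$ at $E$ is $H^1(\Lambda^2E)$. Since $H^0(\Lambda^2E)=0$, and hence $H^2(\Lambda^2E)=0$, its dimension is $-\chi(\Lambda^2E)=2k(N-2)$. We define $M(N,k,w)$ as the normalization of the closure of $M^s(N,k,w)$ in $U_A(N,2k)$.
\end{rem}

\section{The sixteen signs}\label{sec:signs}

Let $F$ be a rank two bundle on $B$ with a trivialization $\omega:\Lambda^2F\to\cO_B$. A \emph{linearization} of $F$ is a lift of $\iota$ to an involution of $F$. It multiplies $\omega$ by a sign $\delta$.

\begin{lem}\label{lem:form}
On the open set of those $a\in A$ for which $H^0(F\otimes P^{\pm a})=0$, the complex $\Phi(F)$ is a vector bundle with a nondegenerate bilinear form. This form is symmetric if $\delta=1$ and skew if $\delta=-1$. The construction works in families.
\end{lem}

\begin{proof}
On this set $H^2(F\otimes P^a)$ vanishes by Serre duality, so $\Phi(F)$ is a bundle with fibers $H^1(F\otimes P^a)$. Cup product and $\omega$ give perfect pairings
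\[
\langle\ ,\ \rangle:H^1(F\otimes P^{\pm a})\times H^1(F\otimes P^{\mp a})\longrightarrow H^2(\cO_B)\simeq\C .
\]
Both $\omega$ and the cup product in degree one are skew, so $\langle x,y\rangle=\langle y,x\rangle$.

Normalize the isomorphism $(1\times\iota)^*P\simeq P^{-1}$ at the origin of $A\times B$. Together with the linearization, it gives maps $j:H^1(F\otimes P^{\pm a})\to H^1(F\otimes P^{\mp a})$ with $j^2=1$. As $\iota$ acts trivially on $H^2(\cO_B)$, we have $\langle jx,jy\rangle=\delta\langle x,y\rangle$. The Poincar\'e bundle contributes no sign to these two identities, because an automorphism of a line bundle on $A\times B$ is a constant, which can be read at the origin. The form $\beta(x,y)=\langle x,jy\rangle$ is then nondegenerate, and
\[
\beta(x,y)=\delta\langle jx,y\rangle=\delta\langle y,jx\rangle=\delta\beta(y,x).
\]
All these maps are defined on the direct image sheaves, also over a parameter space.
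\end{proof}

If $\delta=1$, the linearization acts on the fiber at each $p\in B[2]$ by an element of $SL_2(\C)$ of square one, hence by $\pm1$. We say that the linearized bundle $F$ has \emph{type} $(N,I)$ if $\delta=1$, $c_2(F)=N$, and $I\subset B[2]$ is the set of points where the sign is $-1$. The type is locally constant in families.

\begin{lem}\label{lem:rr}
If $F$ has type $(N,I)$, then
\[
\chi(F)^+=4-\frac{N+|I|}2,\qquad \chi(\End_0F)^+=6-2N .
\]
In particular $|I|\equiv N \pmod 2$, and $N+|I|>6$ if $F$ is stable.
\end{lem}

\begin{proof}
We have $\chi(F)=-N$ and $\chi(\End_0F)=-4N$. In the holomorphic Lefschetz formula each fixed point contributes one quarter of the trace on the fiber. So the two Lefschetz numbers are $8-|I|$ and $12$, and the formulas follow by averaging. If $F$ is stable, then $H^0(F)=H^2(F)=0$, whence $\chi(F)^+\le0$.
\end{proof}

The subsets of $B[2]\simeq\F_2^4$ form a group under symmetric difference, which we denote by $+$. Let $\cK$ be the subgroup of order $32$ formed by the empty set, the affine hyperplanes and the whole of $B[2]$.

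\begin{rem}\label{rem:twist}
For $\alpha\in A[2]$, the line bundle $P^\alpha$ has two linearizations. They act at $p\in B[2]$ by $\pm e_2(\alpha,p)$, where $e_2$ is the Weil pairing \cite[\S2]{Mum}. Hence every $J\in\cK$ is the set of negative signs of exactly one of these $32$ linearized line bundles. Tensoring with it changes the type $(N,I)$ into $(N,I+J)$. By \eqref{eq:mukai}, it changes $\Phi(F)$ by a translation.
\end{rem}

For $I\subset B[2]$, set $w(I)=\prod_{p\in I}(1+p)$, truncated in degree two. The ring $H^*(A,\F_2)$ is an exterior algebra, so $(1+p)^2=1$ and $w(I+J)=w(I)w(J)$.

\begin{lem}\label{lem:code}
\begin{enumerate}
\item Every class $w=1+w_1+w_2$ equals $w(I)$ for a set with $|I|\in\{1,3,5\}$, where $|I|=1$ if and only if $w_2=0$. It also equals $w(I)$ for a set with $|I|\in\{0,2,4,6\}$, where $I=\emptyset$ if and only if $w=1$.
\item The kernel of the homomorphism $I\mapsto(|I|\bmod 2,\,w(I))$ is $\cK$.
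\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis $e_1,\dots,e_4$ of $B[2]$, with coordinates $p_i$. The coefficients of $e_i$ and of $e_ie_j$ in $w(I)$ are
\begin{equation}\label{eq:coef}
\sum_{p\in I}p_i\qquad\text{and}\qquad\Big(\sum_{p\in I}p_i\Big)\Big(\sum_{p\in I}p_j\Big)+\sum_{p\in I}p_ip_j .
\end{equation}

(1) In a suitable basis, $w_2$ is $0$, $e_1e_2$ or $\sum_{i<j}e_ie_j$, according to whether its rank is $0$, $2$ or $4$. The class $1+w_2$ is then realized by
\[
\{0\},\qquad\{e_1,e_2,e_1+e_2\},\qquad\{e_1,e_2,e_3,e_4,e_1+e_2+e_3+e_4\},
\]
respectively. By \eqref{eq:coef}, the translate of this set by $w_1$ has class $w$. Replacing $I$ with $I+\{0\}$ changes the parity and keeps the class.

(2) A polynomial of degree at most two sums to zero over an affine $\F_2$--space of dimension at least three. By \eqref{eq:coef}, the kernel therefore contains $\cK$. By (1), its order is $2^{16}/2^{11}=32$.
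\end{proof}

For $N\ge5$, we fix a set $I(N,w)$ as in Lemma \ref{lem:code}(1), with the parity of $N$. Then $|I(N,w)|\le N$, and
\begin{equation}\label{eq:adm}
(N,w)\text{ is admissible}\iff N+|I(N,w)|>6 .
\end{equation}

\section{The stable bundles}\label{sec:stable}

We now construct stable bundles of a given type by deforming a semistable one whose transform can be written down.

\begin{prop}\label{prop:exist}
Suppose that $|I|\le N$, $|I|\equiv N\pmod2$ and $N+|I|>6$. Then there is a stable bundle $F$ of type $(N,I)$ such that $\Phi(F)\in M^s(N,1,w(I))$.
\end{prop}

\begin{proof}
Let $Z\subset B$ be a reduced $\iota$--invariant subscheme of length $N$ with $Z\cap B[2]=I$. Such subschemes depend on $N-|I|$ parameters, and each consists of $m=(N+|I|)/2\ge4$ orbits. Since $H^1(\cO_B)^+=0$, Serre duality gives
\[
\Ext^1(\cI_Z,\cO_B)^+\simeq\big(H^0(\cO_Z)^+/\C\big)^\vee .
\]
This is the $(m-1)$--dimensional space of even functions $c:Z\to\C$ with sum zero. By the Serre construction \cite[\S5.1]{HL}, the linearized extension
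\begin{equation}\label{eq:serre}
0\longrightarrow\cO_B\longrightarrow F_0\longrightarrow\cI_Z\longrightarrow0
\end{equation}
defined by $c$ is locally free if $c$ vanishes nowhere. We choose such a $c$. Then $F_0$ is semistable, and its determinant is $\cO_B$ with the trivial linearization. At a fixed point outside $I$, the invariant section does not vanish, so the sign is $+1$. At $p\in I$, the fiber of $F_0$ is $\mathfrak m_p/\mathfrak m_p^2$, so the sign is $-1$. Thus $F_0$ has type $(N,I)$.

Let $\mathfrak M$ be the stack of bundles of type $(N,I)$ with trivialized determinant. Infinitesimal automorphisms, deformations and obstructions lie in $H^i(\End_0F)^+$ for $i=0,1,2$. By Lemma \ref{lem:rr}, the dimension of $\mathfrak M$ at $F_0$ is at least $2N-6$.

Let us describe the points $F$ of $\mathfrak M$ near $F_0$ that are not stable. Such an $F$ is semistable and contains a saturated line bundle $L$ of degree zero. As $-c_1(L)^2\le N$, the Hodge index theorem leaves finitely many possibilities for $c_1(L)$. By \eqref{eq:serre}, the only line bundle of degree zero with a nonzero map to $F_0$ is $\cO_B$. Semicontinuity and the compactness of $\Pic^0(B)$ therefore give $c_1(L)=0$.

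The subsheaf $L$ is $\iota$--invariant. Otherwise $L\oplus\iota^*L\to F$ would be an injection between bundles of the same rank and degree, hence an isomorphism, and $c_2(F)$ would vanish. So $L\simeq\iota^*L\simeq L^{-1}$ is one of sixteen line bundles, and semicontinuity gives $L=\cO_B$. The space $H^0(F_0)$ is spanned by the invariant section in \eqref{eq:serre}, and the section of $F$ is a small deformation of it. It follows that $F$ is again an extension of the form \eqref{eq:serre}, for some $Z$ and $c$ as above.

The isomorphism classes of these extensions depend on at most $(N-|I|)+(m-2)$ parameters. Each has the invariant nilpotent endomorphism $F\to\cI_Z\subset\cO_B\to F$, so its automorphism group has positive dimension. Near $F_0$, the non--stable locus of $\mathfrak M$ thus has dimension at most
\[
N-|I|+m-3=\frac{3N-|I|}2-3 .
\]
This is less than $2N-6$ because $N+|I|>6$. Hence there is a family $F_t$ of bundles of type $(N,I)$ over a disk $\Delta$, with central fiber $F_0$ and with $F_t$ stable for $t\ne0$. For $t\neq0$, Proposition \ref{prop:fm} and Lemma \ref{lem:form} show that $\Phi(F_t)$ is a stable orthogonal bundle of rank $N$ and charge one.

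It remains to compute its class. We have $H^0(F_t\otimes P^a)=0$ whenever $(t,a)\ne(0,0)$. By Lemma \ref{lem:form}, the transforms define an orthogonal bundle on $\Delta\times(A\setminus\{0\})$. Removing a point does not affect the cohomology of $A$ in degrees at most two, so we may compute $w$ at $t=0$. For $a\ne0$ all the cohomology of $P^a$ vanishes, and
\[
H^1(F_0\otimes P^a)\simeq H^1(\cI_Z\otimes P^a)\simeq H^0(\cO_Z\otimes P^a).
\]
That is, $\Phi(F_0)\simeq\bigoplus_{z\in Z}P_z$ on $A\setminus\{0\}$. By Hartogs' theorem the form extends to a nondegenerate form on this direct sum over $A$, and it can pair $P_z$ only with $P_{-z}$. So we obtain the orthogonal sum of the line bundles $P_p$, for $p\in I$, and of hyperbolic planes $P_z\oplus P_{-z}$. The latter are topologically trivial, and the class is $w(I)$.
\end{proof}

\section{The Kummer surface}\label{sec:kummer}

Let $b:\wt B\to B$ be the blow up of $B[2]$, with exceptional curves $\wt C_p$. Let $q:\wt B\to S$ be the quotient by $\iota$. Then $S$ is a K3 surface, and the curves $C_p=q(\wt C_p)$ are disjoint $(-2)$--curves with $q^*C_p=2\wt C_p$. The class $h=q_*b^*\widehat H$ is nef and big, and it is orthogonal to every $C_p$.

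Let $(N,w)$ be admissible, let $I=I(N,w)$, and put
\[
D=\sum_{p\in I}\wt C_p,\qquad C=\sum_{p\in I}C_p,\qquad v=\Big(2,\,-C,\,2-\frac{N+|I|}2\Big).
\]
A sheaf $G$ on $S$ with Mukai vector $v$ has $c_2(G)=(N-|I|)/2$. One computes
\begin{equation}\label{eq:num}
v^2=2N-8,\qquad 4c_2(G)-c_1(G)^2=2N,\qquad \ch\big(q^*G(D)\big)=(2,0,-N).
\end{equation}

\begin{lem}\label{lem:pol}
There is a $v$--generic polarization $h'$ on $S$ with the following properties, for torsion free sheaves with Mukai vector $v$: every $\mu_{h'}$--semistable sheaf is $\mu_h$--semistable, and every $\mu_h$--stable sheaf is $\mu_{h'}$--stable.
\end{lem}

\begin{proof}
The hyperplanes $\xi^\perp$, with $\xi\in\NS(S)$ and $-2N\le\xi^2<0$, are locally finite in the positive cone \cite[\S4.C]{HL}, and $h^2>0$. Choose a $v$--generic ample rational class $h'$ so close to $h$ that any of these hyperplanes meeting the segment $[h,h']$ contains $h$.

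Suppose that one of the assertions fails for $G$. Then there is a saturated subsheaf $G'\subset G$ of rank one such that $\xi=2c_1(G')-c_1(G)$ is orthogonal to a point of the segment, but not to $h$. The Hodge index theorem gives $\xi^2<0$. Computing $c_2(G)$ from $G'$ and $G/G'$ gives $-\xi^2\le4c_2(G)-c_1(G)^2=2N$. This contradicts the choice of $h'$.
\end{proof}

Let $M_v$ be the moduli space of Gieseker $h'$--semistable sheaves on $S$ with Mukai vector $v$. The next remark lists what is known about it.

\begin{rem}\label{rem:Mv}
A non--empty sum of disjoint $(-2)$--curves on a K3 surface can be divisible by two only if it has $8$ or $16$ terms \cite{Ni}. Since $|I|\le6$, the vector $v$ is primitive unless $I=\emptyset$ and $4\mid N$, that is, unless $w=1$ and $4\mid N$.
\begin{enumerate}
\item If $v$ is primitive, $M_v$ is a projective IHS manifold of K3$^{[N-3]}$--type \cite[Theorem 8.1]{Yo}.
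\item If $w=1$ and $N=8$, then $v=(2,0,-2)$, and $M_v$ has a projective resolution of type OG10 \cite{OG1}, \cite{LS}, \cite{PR}.
\item If $w=1$ and $N=12,16,\dots$, then $v=2v_0$ with $v_0$ primitive and $v_0^2\ge4$. In this case $M_v$ is a locally factorial symplectic variety whose singular locus is non--empty, of codimension at least four \cite{KLS}. Hence its singularities are terminal \cite{Na1}.
\end{enumerate}
In all cases $M_v$ is irreducible and normal, of dimension $2N-6$ \cite[Theorem 4.4]{KLS}.
\end{rem}

For a sheaf $G$ on $S$, set $\Psi(G)=Rb_*\big(q^*G(D)\big)$.

\begin{lem}\label{lem:descent}
\begin{enumerate}
\item If $G$ is $h'$--semistable with Mukai vector $v$, then $\Psi(G)$ lies in $\cC_B$ and has Chern character $(2,0,-N)$.
\item There is a dense open subset $R\subset M_v$, consisting of stable sheaves, on which $\Psi$ is a bijection onto the set of isomorphism classes of stable bundles of type $(N,I)$.
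\end{enumerate}
\end{lem}

\begin{proof}
(1) The Chern character follows from \eqref{eq:num} and the projection formula. As $q$ is flat, $q^*G$ is torsion free. So $\mathcal H^0\Psi(G)$ is torsion free of degree zero, while $\mathcal H^1\Psi(G)$ is supported on $B[2]$.

If $\mathcal H^0\Psi(G)$ were not semistable, its maximal destabilizing subsheaf would be $\iota$--invariant. It would descend to a subsheaf of $G$ away from the curves $C_p$. Since $h\cdot C_p=0$, an extension of this subsheaf to $S$ would have positive $h$--degree. This contradicts Lemma \ref{lem:pol}.

(2) Let $R$ be the set of stable locally free sheaves $G$ such that $q^*G(D)$ is trivial on every $\wt C_p$, and such that $\Psi(G)$ is stable. These conditions are open. The first implies that $q^*G(D)=b^*F$, where $F=\Psi(G)$ is a vector bundle. This bundle inherits a linearization, and its determinant is the trivially linearized $\cO_B$, because $q^*C=2D$. Along $\wt C_p$, the involution acts trivially on the fibers of $q^*G$. It acts by $-1$ on those of $\cO(D)$ exactly when $p\in I$. So $F$ has type $(N,I)$.

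Conversely, let $F$ be stable of type $(N,I)$. The involution acts trivially on the fibers of $b^*F(-D)$ along all the $\wt C_p$. By Kempf's descent lemma \cite[Theorem 4.2.15]{HL}, we have $b^*F(-D)=q^*G$ for a unique bundle $G$, and its Mukai vector is $v$. A rank one subsheaf of $G$ of non--negative $h$--degree would pull back to a destabilizing subsheaf of $F$. So $G$ is $\mu_h$--stable, and it lies in $R$ by Lemma \ref{lem:pol}.

The two constructions are inverse to each other. Finally, $R$ is non--empty by Proposition \ref{prop:exist} and \eqref{eq:adm}, and it is dense because $M_v$ is irreducible.
\end{proof}

The functors $\Psi$ and $\Phi$ take flat families of sheaves to families of complexes, compatibly with base change. By Lemma \ref{lem:descent}(1) and Proposition \ref{prop:fm}, we obtain a morphism
\[
f:A\times M_v\longrightarrow U_A(N,2),\qquad (a,G)\longmapsto t_a^*\Phi\Psi(G).
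\]

\begin{prop}\label{prop:bij}
The morphism $f$ maps $A\times R$ isomorphically onto $M^s(N,1,w)$. If $N\ge5$ and $(N,w)$ is not admissible, then $M^s(N,1,w)$ is empty.
\end{prop}

\begin{proof}
By Lemma \ref{lem:form}, the points of $f(A\times R)$ are stable orthogonal bundles. Their class is constant, since $A\times R$ is connected. By Proposition \ref{prop:exist} it is $w(I)=w$.

Now let $E$ be any stable orthogonal bundle of rank $N\ge5$ and charge one. By Proposition \ref{prop:fm}, $\Phi^{-1}(E)$ is a stable bundle of rank two. We write it as $F\otimes P^a$ with $\det F$ trivial, which determines $a$ up to $A[2]$. The bundle $\Phi(F)$ is a translate of $E$, so it is orthogonal. Then \eqref{eq:mukai} gives $\iota^*F\simeq F^\vee\simeq F$. Since $F$ is simple, it has exactly two linearizations, and they differ by a sign. Since the bilinear form on $\Phi(F)$ is unique up to scalars, Lemma \ref{lem:form} forces $\delta=1$.

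So $F$ has some type $(N,I')$, with $|I'|\equiv N \pmod 2$. Put $w'=w(I')$. By Remark \ref{rem:twist} and Lemma \ref{lem:code}(2), exactly one of the $32$ choices of $a$ and of the linearization gives $I'=I(N,w')$. We make this choice. By Lemma \ref{lem:rr} and \eqref{eq:adm}, the pair $(N,w')$ is admissible. The first paragraph, applied to $(N,w')$, shows that $w(E)=w'$.

This proves the last assertion, and it shows that $A\times R\to M^s(N,1,w)$ is bijective in the admissible case. A bijective morphism of smooth complex varieties is an isomorphism.
\end{proof}

Let $K(N,w)$ be the normalization of $f(\{0\}\times M_v)$.

\begin{cor}\label{cor:product}
There are a birational morphism $M_v\to K(N,w)$ and an isomorphism $A\times K(N,w)\simeq M(N,1,w)$.
\end{cor}

\begin{proof}
The first claim holds because $M_v$ is normal and $f$ is injective on $A\times R$. By Proposition \ref{prop:bij}, translation defines a birational morphism from $A\times K(N,w)$ onto the closure of $M^s(N,1,w)$.

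For every $G$ the determinant of $\Psi(G)$ is trivial, since it is trivial away from $B[2]$. So the inverse transform of $f(a,G)$ has determinant $P^{2a}$. The determinant of an object depends only on its simple factors, so the point $f(a,G)$ determines $2a$. Hence the above birational morphism is finite. Its source is normal, so it is the normalization.
\end{proof}

\section{The symplectic resolutions}\label{sec:res}

In higher charge we find a terminal quotient singularity. We first need stable bundles of every charge, which come from Taubes' gluing construction.

\begin{lem}\label{lem:glue}
Let $N\ge4$. If $M^s(N,k,w)$ is non--empty, then so is $M^s(N,k+1,w)$.
\end{lem}

\begin{proof}
Give $A$ the flat K\"ahler metric in the class $H$, and let $E\in M^s(N,k,w)$. By Donaldson's theorem \cite[Chapter 6]{DK}, $E$ has a Hermite--Einstein metric, unique up to scale. By uniqueness, its connection $\nabla$ preserves the symmetric form, so it is an anti--self--dual $O(N)$--connection. Its obstruction space vanishes, because $H^0(\Lambda^2E)=H^2(\Lambda^2E)=0$.

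We can therefore graft onto $\nabla$, at a point $x$, the basic instanton for $SU(2)\subset SO(4)\subset O(N)$ with small scale $\lambda$ (\cite{Tau}, \cite[\S7.2]{DK}). This gives anti--self--dual $O(N)$--connections $\nabla_\lambda$, with $c_2=2k+2$ and the same class $w$, which converge to $\nabla$ on compact subsets of $A\setminus\{x\}$ as $\lambda\to0$.

For small $\lambda$, the associated unitary connection is irreducible. Otherwise, a sequence of parallel traceless endomorphisms of pointwise norm one would subconverge to such an endomorphism of $E$ on $A\setminus\{x\}$, which is impossible since $E$ is simple. So the holomorphic bundle defined by $\nabla_\lambda$ is stable. Its symmetric form is parallel, hence holomorphic.
\end{proof}

\begin{lem}\label{lem:local}
Let $N\ge5$ and $p\in B[2]$, and suppose that $M^s(N-1,k,(1+p)w)$ is non--empty. Then $M(N,k,w)$ is non--empty, and it has a point at which it is analytically isomorphic to the germ at the origin of
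\[
\C^{2k(N-3)}\times\big(\C^{2k}/\pm1\big).
\]
\end{lem}

\begin{proof}
Take $E'\in M^s(N-1,k,(1+p)w)$, and let $E_0$ be the orthogonal sum $E'\oplus P_p$. It has charge $k$ and class $w$, and its isometry group is $\Gamma=\{\pm1\}^2$. The bundle $\Lambda^2E_0=\Lambda^2E'\oplus(E'\otimes P_p)$ has no $H^0$ and no $H^2$. So the orthogonal bundle $E_0$ has a universal deformation $E_t$ over a $\Gamma$--invariant ball
\[
T\subset H^1(\Lambda^2E')\oplus H^1(E'\otimes P_p)=\C^{2k(N-3)}\oplus\C^{2k}.
\]
The group $\Gamma$ acts through its quotient by $\pm\mathrm{id}$, whose generator acts as $(1,-1)$. We establish two properties of this family, after shrinking $T$.

First, every $E_t$ is an orthogonal sum of stable bundles. The nonzero saturated subsheaves of degree zero of $E_0$ are $E'$, $P_p$ and $E_0$. So $E_0$ is semistable and has no nonzero isotropic subsheaf of degree zero. Both conditions are open, by the properness of the relative Quot scheme, as in \cite[Proposition 2.3.1]{HL}. Let $V\subset E_t$ be saturated of degree zero. Then $V^\perp$ has degree zero and $V+V^\perp$ has degree at most zero. Hence the isotropic sheaf $V\cap V^\perp$ has degree zero, so it vanishes. The injection $V\oplus V^\perp\to E_t$ is then an isomorphism, since both sides are bundles of the same rank and degree. We conclude by induction on the rank.

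Second, every isometry $E_t\to E_s$ is induced by $\Gamma$. Let $g_n:E_{t_n}\to E_{s_n}$ be isometries with $t_n,s_n\to0$. After passing to a subsequence, there are scalars $\lambda_n$ such that $\lambda_ng_n$ converges to a nonzero endomorphism $(\alpha,\beta)\in\End(E_0)=\C^2$. Then $\alpha^2=\beta^2=\lim\lambda_n^2$, so this limit is nonzero. Hence a subsequence of the $g_n$ converges to some $\gamma\in\Gamma$. By universality, its terms are eventually induced by $\gamma$. This proves the second property.

If $E_t$ is not stable, the first property gives it an isometry other than $\pm\mathrm{id}$. By the second, $E_t$ is therefore stable for all $t$ outside $H^1(\Lambda^2E')$. So the classifying map sends $T/\Gamma$ into the closure of $M^s(N,k,w)$, and it lifts to the normalization $M(N,k,w)$.

This map is injective. Indeed, the $E_t$ are semisimple objects of $\cC_A$, so two of them with the same image are isomorphic as vector bundles. They are then isometric: two symmetric forms on a bundle differ by a self--adjoint automorphism, and this has a square root that is a polynomial in it. Finally, an injective holomorphic map between normal spaces of the same pure dimension is an open embedding.
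\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The dimension was computed in Remark \ref{rem:Ms}. In charge one, non--emptiness and the product decomposition are given by Corollary \ref{cor:product}. Items (1) and (2) follow from that corollary and from Remark \ref{rem:Mv}(1) and (2).

Let $k=1$, $w=1$ and $N=12,16,\dots$, and suppose that $Y\to A\times K(N,w)$ is a symplectic resolution. A general fiber $Y_a$ of $Y\to A$ is a projective manifold with trivial canonical bundle. It is birational to $K(N,w)$, hence to $M_v$. By Remark \ref{rem:Mv}(3), both $Y_a$ and $M_v$ are $\mathbb Q$--factorial terminal minimal models, so they are connected by flops \cite{Ka}. All the varieties in this chain are isomorphic to $M_v$ in codimension one, so they are symplectic. By \cite[Corollary 1]{Na2}, a flop between $\mathbb Q$--factorial terminal projective symplectic varieties preserves smoothness. This is a contradiction, because $M_v$ is singular.

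Finally, let $k\ge2$ and $I=I(N,w)$. If $|I|=N$, choose $p\in I$. Otherwise $|I|\le N-2$, and we choose $p\in B[2]\setminus I$. In both cases $I'=I+\{p\}$ satisfies
\[
|I'|\le N-1,\qquad |I'|\equiv N-1 \pmod 2,\qquad N-1+|I'|>6,\qquad w(I')=(1+p)w .
\]
By Proposition \ref{prop:exist} and Lemma \ref{lem:glue}, the space $M^s(N-1,k,(1+p)w)$ is non--empty, so Lemma \ref{lem:local} applies. For $k\ge2$ the singularity found there is terminal and analytically $\mathbb Q$--factorial. A crepant resolution of it would be small by the first property, and would have an exceptional divisor by the second. Hence $M(N,k,w)$ has no symplectic resolution.
\end{proof}

In rank eight, Proposition \ref{prop:bij} gives the following description of O'Grady's example.

\begin{cor}
Translations act freely on the moduli space of stable orthogonal bundles on $A$ of rank $8$ with $c_2=2$ and $w_1=w_2=0$. The quotient is isomorphic to a dense open subset of an IHS manifold of type OG10.
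\end{cor}

\begin{proof}
The moduli space is $A\times R$, with $A$ acting on the first factor. The set $R$ is open in the stable locus of $M_{(2,0,-2)}$, over which O'Grady's resolution is an isomorphism.
\end{proof}

\end{document}
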